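\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\GL}{\textnormal{GL}_n(q)}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\one}{\mathbf{1}}
\newcommand\qbin[3]{\textnormal{bin}_{#3}(#1,#2)}

\title[Semifields of prime dimension and the density of MRD codes]{Semifields of Prime Dimension, Frobenius Splitting, and the Density of MRD Codes}
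\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the density of full-rank $n\times n$ MRD codes over $\F_q$. Gruica, Ravagnani, Sheekey and Zullo bounded it from below by $q^{-n^3+3n^2-O(n)}$. Their proof that the bound is sharp for prime $n$ relies on a classification of semifields that has since been disproved. Without using any classification, we show that the density is at most $q^{-n^3+O(n^2\log^2 n)}$ whenever $n$ is prime and $q>2n^4$, in every characteristic. The number of these codes is therefore $q^{n^{2+o(1)}}$. The proof combines Frobenius splitting with restriction to random coordinate subspaces.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the number of $n$-dimensional spaces of $n\times n$ matrices over $\F_q$ in which every non-zero matrix is invertible. These spaces are the full-rank square \textit{maximum rank distance} (MRD) codes, and their equivalence classes correspond to the isotopy classes of semifields of dimension $n$ over $\F_q$. There are about $q^{n^3-n^2}$ matrix spaces of dimension $n$. The proportion of MRD codes among them is denoted by $\delta^\rk_q(n\times n,n,n)$.

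This density was computed for $n=3$ in~\cite{GL}. For general $n$, it was shown in~\cite{GR} to be $O(q^{-n+2})$ as $q\to+\infty$. In~\cite{GRSZ}, Gruica, Ravagnani, Sheekey and Zullo counted the codes that come from generalized twisted fields and obtained a lower bound of order $q^{-n^3+3n^2-n}$. Their main theorem also asserts that this bound is exact when $n$ is prime and $q$ is large. That assertion rests on Menichetti's claim~\cite{Men96} that there are no other semifields for such parameters.

Nagy and Zhou~\cite{NZ} recently disproved Menichetti's claim for every prime $n\ge5$. To our knowledge, the literature now contains no upper bound for the number of these codes whose exponent is smaller than $(1-o(1))n^3$, while the lower bound has exponent about $2n^2$.

We close this gap up to a logarithmic factor in the exponent. Our main result, Theorem~\ref{thm:main}, gives an absolute constant $C$ such that
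$$\delta^\rk_q(n\times n,n,n)\le q^{-n^3+Cn^2\log^2n}\quad\mbox{for all primes $n$ and all $q>2n^4$.}$$
In particular, the number of full-rank $n\times n$ MRD codes is $q^{n^{2+o(1)}}$, uniformly in $q>2n^4$. We do not obtain an exact asymptotic formula, and we do not treat composite $n$.

The bound follows from a structure result, Theorem~\ref{thm:structure}. Over $\F_{q^n}$, the determinant of left multiplication in the semifield becomes a product of $n$ coordinates. Left multiplication therefore has a kernel on every proper coordinate subspace. Using a Frobenius splitting, we show that on a random coordinate subspace of dimension about $\sqrt n$ this kernel usually contains a vector whose entries have degree at most one. We then show that this is possible only if the semifield multiplication is very sparse.

The factorization of the determinant goes back to Menichetti~\cite{Men96}, and ranks at the resulting coordinate points are used as isotopy invariants in~\cite{NZ}. Frobenius splittings were introduced in~\cite{MR}; see~\cite{Knu} for their link with point counting. Our counting inequality is in the spirit of the bounds of Schwede and Tucker~\cite{ST} for the number of compatibly split subvarieties, and its proof uses the trace construction behind the test ideals of~\cite{HY}. The passage from local to global kernel vectors is modelled on self-correction arguments in property testing~\cite{BLR}.

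\subsection*{Outline}
Section~\ref{sec:1} states the problem and translates it into a question about arrays over $\F_{q^n}$. In Section~\ref{sec:2} we introduce certain kernel vectors, called sections, and bound their number. Section~\ref{sec:3} contains the structure theorem. In Section~\ref{sec:4} we derive the bound for the density and describe what remains open.

\section{Rank-Metric Codes and Split Arrays}\label{sec:1}

In this section we recall the density function and its known lower bound. We then choose coordinates adapted to a given code.

\begin{notation}
Throughout the paper, $n$ is a prime, $q$ is a power of the prime $p$, and $K=\F_{q^n}$. Vectors of length $n$ are indexed by $\Z_n=\Z/n\Z$, and $(e_i)_i$ is the standard basis of $K^n$. The \textbf{support} of a vector is the set of positions of its non-zero entries, and its \textbf{weight} is the size of the support. Logarithms without a base are natural.
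\end{notation}

\subsection{The Density Function}

\begin{definition}
A \textbf{full-rank MRD code} is an $n$-dimensional subspace $\mC\le\F_q^{n\times n}$ whose non-zero elements are invertible. We write $N_q(n)$ for the number of such codes. Their \textbf{density} is
$$\delta^\rk_q(n\times n,n,n)=N_q(n)/\qbin{n^2}{n}{q},$$
where $\qbin{n^2}{n}{q}\ge q^{n^3-n^2}$ is the number of $n$-dimensional subspaces of $\F_q^{n\times n}$.
\end{definition}

\begin{problem}\label{pb}
Determine the growth of $\log_qN_q(n)$ when $q$ is large with respect to $n$.
\end{problem}

The following lower bound does not depend on the classification claimed in~\cite{Men96}.

\begin{theorem}[{\cite[Theorem 3.1]{GRSZ}}]\label{thm:lower}
We have
$$N_q(n)\ge\frac{|\GL|^2}{n(q^n-1)^2}\left(1+\binom{n-1}{2}\frac{(q^n-1)(q-2)}{q-1}\right).$$
\end{theorem}

\subsection{Split Arrays}

\begin{definition}
A \textbf{split array} is a family $(c_{ijk})_{i,j,k\in\Z_n}$ of elements of $K$ with the following properties:
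\begin{enumerate}
\item $c_{i+1,j+1,k+1}=c_{ijk}^q$ for all $i,j,k$;
\item the determinants of the matrices $(\sum_ic_{ijk}x_i)_{k,j}$, $(\sum_jc_{ijk}y_j)_{k,i}$ and $(\sum_kc_{ijk}z_k)_{i,j}$ are non-zero constant multiples of $\prod_ix_i$, $\prod_jy_j$ and $\prod_kz_k$, respectively.
\end{enumerate}
\end{definition}

Permuting the three indices of a split array gives another split array. The next lemma is essentially contained in~\cite{Men96}, in the part not affected by~\cite{NZ}. It is the only place where the size of $q$ matters, so we include a proof.

\begin{lemma}\label{lem:split}
If $q>2n^4$, then $N_q(n)$ is at most $|\GL|^2$ times the number of split arrays.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_n$ be a basis of a full-rank MRD code and put $T(x,y,z)=z^\top(\sum_ix_iM_i)y$. If any two arguments of $T$ are fixed non-zero vectors of $\F_q^n$, then the resulting linear form in the third argument is non-zero. Hence each of the three determinants of $T$ is a form $f$ of degree $n$ in $n$ variables without non-trivial zeros over $\F_q$.

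By the Chevalley--Warning theorem, $f$ has no factor of smaller positive degree over $\F_q$. An absolutely irreducible polynomial of degree $n$ over $\F_q$ has a rational zero when $q>2n^4$; see~\cite[Theorem 5.4]{CM}. Applying this to a dehomogenization shows that $f$ is not absolutely irreducible. Since $n$ is prime, $f$ is a constant times the product of the $n$ conjugates of a linear form $\ell$ over $K$. The map $\ell:\F_q^n\to K$ is injective, so these conjugates are linearly independent.

Let $\ell_1,\ell_2,\ell_3$ be the linear forms obtained from the three determinants, and take their conjugates as coordinates. For $x,y,z\in\F_q^n$ we get
$$T(x,y,z)=\sum_{i,j,k}c_{ijk}\,\ell_1(x)^{q^i}\ell_2(y)^{q^j}\ell_3(z)^{q^k}.$$
The array $(c_{ijk})$ is split, where (1) holds because $T$ is defined over $\F_q$. The array, $\ell_2$ and $\ell_3$ determine the code, and there are $|\GL|$ choices for each of $\ell_2$ and $\ell_3$.
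\end{proof}

\section{Frobenius Splitting and Kernel Vectors}\label{sec:2}

In this section we attach to a split array a family of polynomial kernel vectors on coordinate subspaces. The main result is Theorem~\ref{thm:count}, which says that few of them have degree two or more.

\begin{notation}
In Sections~\ref{sec:2} and~\ref{sec:3} we fix a split array and put
$$(x\star y)_k=\sum_{i,j}c_{ijk}x_iy_j,\qquad w=x\star y=A(x)y=B(y)x.$$
Thus $\det A(x)$ and $\det B(y)$ are non-zero multiples of $\prod x_i$ and $\prod y_j$. The ring $P=K[x,y]$ is bigraded by the degrees in $x$ and in $y$. It is contained in $K[x^{\pm1},w]$, and $K(x,y)=K(x,w)=K(y,w)$.

We denote by $\sigma$ the automorphism of $P$ that raises constants to the $q$-th power and sends $x_i,y_j$ to $x_{i+1},y_{j+1}$. It sends $w_k$ to $w_{k+1}$. For a vector $u$ we put $(\sigma u)_{j+1}=\sigma(u_j)$, so that $\sigma(u\star u')=\sigma u\star\sigma u'$. Note that $\sigma^n$ is the identity.
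\end{notation}

\subsection{Sections}

We recall the Cartier operator; see~\cite[Section 1.3]{BK}. It is an additive map $\Car$ on the top-degree differential forms of a rational function field over a perfect field of characteristic $p$, and it satisfies $\Car(g^p\omega)=g\Car(\omega)$. For \textit{any} algebraically independent generators $t=(t_1,\dots,t_r)$ of the function field, put $dt/t=\bigwedge_idt_i/t_i$. Then
$$\Car(g\,dt/t)=\tau_t(g)\,dt/t,$$
where $\tau_t(c\,t^\alpha)=c^{1/p}t^{\alpha/p}$ if $p$ divides all entries of $\alpha$, and $\tau_t(c\,t^\alpha)=0$ otherwise. In particular, $\Car$ sends polynomial multiples of $dt=\bigwedge_i dt_i$ to polynomial multiples of $dt$.

\begin{lemma}\label{lem:tau}
The maps $\tau_{(x,w)}$ and $\tau_{(y,w)}$ coincide. This common map $\tau$ commutes with $\sigma$ and satisfies $\tau(P)\subseteq P$. If $g\in P$ has bidegree $(a,b)$, then $\tau(g)$ is zero or has bidegree $(a/p,b/p)$.
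\end{lemma}

\begin{proof}
By the formulas for $\det A$ and $\det B$, the three forms
$$\frac{dx\wedge dw}{\prod x_i\prod w_k},\qquad\frac{dx\wedge dy}{\prod w_k},\qquad\frac{dy\wedge dw}{\prod y_j\prod w_k}$$
agree up to non-zero constants. Hence $\tau_{(x,w)}$ and $\tau_{(y,w)}$ agree up to a constant, and they are equal because both fix $1$. For $g\in P$ we have
$$\Car\Big(g\,\frac{dx\wedge dy}{\prod w_k}\Big)=\frac{1}{\prod w_k}\Car\Big(g\prod w_k^{p-1}\,dx\wedge dy\Big),$$
which shows that $\tau(g)\in P$. The other claims are clear from the action of $\tau$ on monomials in $x$ and $w$.
\end{proof}

For $\emptyset\ne I\subsetneq\Z_n$, let $S_I=K[x_i\mid i\in I]$. The \textbf{restriction} of a polynomial or vector to $I$ is obtained by setting $x_i=0$ for all $i\notin I$. For $u\in S_I^n$ and $g\in P$, we write $g(u)\in S_I$ for the result of restricting $g$ to $I$ and substituting $y=u$. The ring $S_I$ is stable under $\tau$, and $\tau$ commutes with restriction on it.

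\begin{definition}
Let $u\in S_I^n$ be a non-zero vector whose entries are forms of the same degree $d$. We call $u$ \textbf{compatible} over $I$ if:
\begin{enumerate}
\item $w_k(u)=0$ for all $k$, that is, $x\star u=0$ on $I$;
\item $(\tau g)(u)=\tau(g(u))$ for every bihomogeneous $g\in P$ whose degree in $y$ is divisible by $p$.
\end{enumerate}
A \textbf{section} over $I$ is a compatible vector whose entries have no common factor. We identify proportional sections over the same set. A section is \textbf{constant} if $d=0$, \textbf{linear} if $d=1$, and \textbf{higher} if $d\ge2$ and its weight is at least $3$.
\end{definition}

Since $\tau(f^pg)=f\tau(g)$, compatibility is not affected by introducing or removing a common factor. A non-zero restriction of a compatible vector is compatible, and $\sigma$ sends sections over $I$ to sections over $I+1$.

\begin{lemma}\label{lem:exist}
There is a section over every non-empty $I\subsetneq\Z_n$. Moreover, if $u$ is a section over $I$ and $\emptyset\ne I'\subseteq I$, then there is a section over $I'$ whose support is contained in that of $u$.
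\end{lemma}

\begin{proof}
Setting one variable to zero in a section gives a non-zero vector, and removing the common factor gives a section again. This proves the second claim and reduces the first to the case $I=\Z_n\setminus\{l\}$.

As $\det A$ vanishes to order one along $x_l=0$, the restriction of $A$ to $I$ has rank $n-1$. Let $u$ be a homogeneous generator of its kernel whose entries have no common factor. We have $y=\adj(A)w/\det A$. So the entries of $x_ly$ lie in the ring $R=K[x_l,w][x_i^{\pm1}\mid i\in I]$, and $x_ly\equiv\pi u$ modulo $x_l$ for some non-zero $\pi\in R$ that does not involve $x_l$.

Let $g\in P$ be bihomogeneous of degree $pb$ in $y$. Modulo $x_lR$ we have
$$x_l^{pb}g\equiv\pi^{pb}g(u),\qquad\tau(x_l^{pb}g)=x_l^b\,\tau g\equiv\pi^b\,(\tau g)(u).$$
On $R$, the map $\tau$ commutes with setting $x_l=0$. Hence $\pi^b\,\tau(g(u))=\pi^b\,(\tau g)(u)$, and $u$ is compatible.
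\end{proof}

\begin{lemma}\label{lem:lead}
Let $u$ be compatible over $I$, of degree $d$. For any monomial order, the non-zero entries of $u$ have distinct leading monomials. The weight of $u$ is at most $|I|$. If $d>0$, then the non-zero entries are algebraically independent. If $u=\sum_ax_au_a$ has degree one, then each coefficient $u_a\in K^n$ has weight at most one.
\end{lemma}

\begin{proof}
Let $x^{\alpha_j}$ be the leading monomials of the non-zero entries. Suppose that $\sum_j\gamma_j(\alpha_j,1)\equiv0$ modulo $p$, where the integers $0\le\gamma_j<p$ are not all zero. Then $\tau(y^\gamma)=0$, because $\tau=\tau_{(y,w)}$. On the other hand, the leading monomial of $u^\gamma$ is a $p$-th power, so $\tau(u^\gamma)\ne0$. This contradicts compatibility.

The vectors $(\alpha_j,1)$ are therefore linearly independent over $\F_p$, and hence over $\mathbb Q$. Since all $\alpha_j$ have the same sum of entries, the first three claims follow. For the last claim, choose an order in which $x_a$ is the largest variable.
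\end{proof}

\subsection{A Counting Inequality}

For $0<\rho<1$, a \textbf{$\rho$-random set} contains each element of $\Z_n$ independently with probability $\rho$. It equals $I$ with probability $\mu_\rho(I)=\rho^{|I|}(1-\rho)^{n-|I|}$. For a section $u$, we write $I_u$ for the set over which it is defined and $d_u$ for its degree.

\begin{theorem}\label{thm:count}
For all $0<\rho<1$ we have
$$\frac1\rho\sum_{u\textnormal{ linear}}\mu_\rho(I_u)\;+\;\frac{(1-\rho)^2}{\rho^2}\sum_{u\textnormal{ higher}}(d_u-1)\,\mu_\rho(I_u)\;\le\;n.$$
\end{theorem}

\begin{proof}
It suffices to prove the bound for a finite set $\mathcal S$ of linear and higher sections. We extend scalars to the algebraic closure of $K$, which preserves compatibility. We will construct many linearly independent elements of $P$ of degree one in $y$.

Fix $u\in\mathcal S$. Put $I=I_u$, $r=|I|$, $d=d_u$ and $x_I=\prod_{i\in I}x_i$, and let $\mathfrak a\subseteq S_I$ be the ideal generated by the entries of $u$.

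\smallskip\noindent\underline{Step 1}. There is a bihomogeneous $h\in P$ with $h(u)\ne0$ and
\begin{equation}\label{eq:vanish}
h(u')=0\quad\mbox{for all $u'\in\mathcal S\setminus\{u\}$ with $|I_{u'}|\le r$.}
\end{equation}
Indeed, we take a product with one factor for each $u'$. If $I_{u'}\ne I$, the factor is a variable $x_i$ with $i\in I\setminus I_{u'}$. If $I_{u'}=I$, it is a suitable minor $u'_jy_{j'}-u'_{j'}y_j$.

Let $b$ be the degree of $h$ in $y$, and let $Q=p^e$ be large. Every form $H\in\mathfrak a^{Q-b}$ equals $G(u)$ for some bihomogeneous $G\in P$ of degree $Q-b$ in $y$. Put $g=\tau^e(x_IhG)\in P$. By compatibility, $g$ satisfies~\eqref{eq:vanish} in place of $h$, and
$$g(u)=\tau^e\big(x_I\,h(u)H\big)=x_I\,\kappa^e\big(h(u)H\big).$$
Here $\kappa:S_I\to S_I$ is defined by $\Car(F\,dx)=\kappa(F)\,dx$, with $dx=\bigwedge_{i\in I}dx_i$.

A linear change of coordinates changes $\kappa$ only by a constant factor. So in any linear coordinates $X_1,\dots,X_r$ of $S_I$, the map $\kappa^e$ sends $X^{Q(\nu+\one)-\one}$ to a non-zero multiple of $X^\nu$, and it kills all monomials not of this form. Here $\one=(1,\dots,1)$. We use the graded reverse lexicographic order with $X_1>\dots>X_r$.

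Say that $\nu$ is \textit{attained} if $h$, $Q$ and $H$ can be chosen so that $h(u)H$ has leading monomial $X^{Q(\nu+\one)-\one}$. In that case $g(u)/x_I$ has leading monomial $X^\nu$, and $g$ has bidegree $(r+|\nu|-d,\,1)$. Below, $X^\alpha$ denotes the leading monomial of $h(u)$.

\smallskip\noindent\underline{Step 2}. Suppose that $u$ is linear. Its entries have no common factor, so we may assume $X_1,X_2\in\mathfrak a$. For $Q$ large, the monomial $H=X^{(Q-1)\one-\alpha}$ lies in $\mathfrak a^{Q-b}$. Hence $\nu=0$ is attained. We attach to $u$ the products of the resulting $g$ with all monomials in $X_1,\dots,X_r$.

\smallskip\noindent\underline{Step 3}. Suppose that $u$ is higher, so that $r\ge3$ by Lemma~\ref{lem:lead}. The common zeros of the entries of $u$ have codimension at least two in $\mathbb P^{r-1}$. We choose coordinates so that the line $L=\{X_3=\dots=X_r=0\}$ avoids them. Then two linear combinations $f,f'$ of the entries restrict to coprime binary forms of degree $d$ on $L$.

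The ideal generated by two such binary forms contains all binary forms of degree at least $2d-1$. By induction, its $N$-th power contains all binary forms of degree at least $dN+d-1$. In our order, a form with non-zero restriction to $L$ has the same leading monomial as that restriction. Therefore
\begin{equation}\label{eq:binary}
\mbox{$X_1^iX_2^j$ is the leading monomial of a form in $\mathfrak a^N$ whenever $i+j\ge dN+d-1$.}
\end{equation}

Three non-zero entries of $u$ are algebraically independent by Lemma~\ref{lem:lead}, but their restrictions to $L$ are not. So there is a form $R$ in the variables $y$ such that $R(u)$ is non-zero and vanishes on $L$. The leading monomial of $R(u)$ involves some $X_l$ with $l\ge3$. Replacing $h$ by $hR$ thus decreases $\alpha_1+\alpha_2-db$ by at least one. Repeating this, we may assume $\alpha_1+\alpha_2\le db-d-1$.

Let $1\le a\le d-1$. For $Q$ large, the monomial $X_1^{aQ-1-\alpha_1}X_2^{(d-a)Q-1-\alpha_2}$ has degree at least $d(Q-b)+d-1$. By~\eqref{eq:binary}, it is the leading monomial of a form in $\mathfrak a^{Q-b}$. Let $H$ be this form times $\prod_{l\ge3}X_l^{Q-1-\alpha_l}$. We see that $\nu=(a-1,\,d-a-1,\,0,\dots,0)$ is attained.

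This gives $d-1$ elements $g$ of bidegree $(r-2,1)$. We attach to $u$ their products with all monomials in $X_3,\dots,X_r$.

\smallskip\noindent\underline{Step 4}. The values at $u$ of the elements attached to $u$ have distinct leading monomials. Suppose there is a non-trivial linear relation among all the attached elements. Evaluate it at a section $u$ that is involved in the relation and has $|I_u|$ minimal. By~\eqref{eq:vanish}, the elements attached to other sections vanish, and we get a contradiction.

So the attached elements are linearly independent. They lie in the part of $P$ of degree one in $y$, whose Hilbert series with respect to $x$ is $n/(1-\rho)^n$. Comparing series gives
$$\sum_{u\textnormal{ linear}}\frac{\rho^{|I_u|-1}}{(1-\rho)^{|I_u|}}+\sum_{u\textnormal{ higher}}(d_u-1)\frac{\rho^{|I_u|-2}}{(1-\rho)^{|I_u|-2}}\le\frac{n}{(1-\rho)^n},$$
where $u$ runs over $\mathcal S$. Multiplying by $(1-\rho)^n$ concludes the proof.
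\end{proof}

\section{The Structure of Split Arrays}\label{sec:3}

The goal of this section is the following result, which holds for every $q$.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C_0$ with the following property. For every split array there exist $v,t\in K^n$, with $v$ of weight $1$ or $2$, such that
$$e_i\star v\in Kt\quad\mbox{for all but at most $C_0\sqrt n\log n$ indices $i$.}$$
\end{theorem}

We argue by contradiction. We first show that the sections over a random set usually come from a few global linear vectors that are invariant under $\sigma$. None of these can be a true kernel vector, since $\det A\ne0$. Their failures force so many higher sections that Theorem~\ref{thm:count} is violated.

\begin{notation}
Put $\varepsilon=10^{-3}$, $\rho=\varepsilon/\sqrt n$ and $m=\lceil20\rho^{-1}\log n\rceil$. Define $\rho_0$ by $(1-\rho_0)^2=1-\rho$, so that $\rho/2\le\rho_0\le\rho$. Note that
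$$(1-\rho_0)^m\le n^{-10},\qquad(1-\rho/4)^m\le n^{-5}.$$
By enlarging $C_0$, we may assume that $n$ exceeds any given absolute constant. All terms $o(1)$ depend on $n$ only. For the rest of the section we assume the following.
\begin{equation}\tag{H}\label{H}
\mbox{If $v$ has weight $1$ or $2$ and $t\in K^n$, then $e_i\star v\notin Kt$ for more than $7m$ indices $i$.}
\end{equation}
\end{notation}

A set $I$ \textbf{separates modulo} $t$ if no $v$ of weight $1$ or $2$ satisfies $e_i\star v\in Kt$ for all $i\in I$. It \textbf{separates} if this holds for $t=0$.

\begin{lemma}\label{lem:sep}
For each $t$, a $\rho_0$-random or $\rho$-random set separates modulo $t$ with probability at least $1-n^{-10}$. Every section over a separating set is linear or higher.
\end{lemma}

\begin{proof}
Suppose that a vector $v$ supported in $\{j,j'\}$ shows that $I$ does not separate modulo $t$. Either $e_j$ shows this as well, or $e_i\star e_j\notin Kt$ for some $i\in I$. In the second case, $v$ is determined up to a scalar by $(i,j,j')$. So only $2n^3$ vectors need to be considered. By~\eqref{H}, each of them has probability at most $(1-\rho_0)^{7m}$ of being such a witness.

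A constant section has weight one by Lemma~\ref{lem:lead}, so it cannot exist over a separating set. A non-constant section has weight at least two. Finally, let $fe_j+f'e_{j'}$ be a section of degree at least two over $I$. Then $f'$ divides the entries of $x\star e_j$ on $I$, which are linear. Hence these entries vanish and $I$ does not separate.
\end{proof}

\subsection{Linear Models}

A \textbf{monomial vector} is a vector $\Lambda=\sum_{a\in\Z_n}x_a\Lambda_a$ whose coefficients $\Lambda_a\in K^n$ have weight at most one. A pair $\{a,b\}$ of distinct indices is \textbf{bad} for $\Lambda$ if the restriction of $\Lambda$ to $\{a,b\}$ is non-zero and not compatible. If $\{a,b\}$ is not bad, then
\begin{equation}\label{eq:pair}
e_a\star\Lambda_b+e_b\star\Lambda_a=0,\qquad e_a\star\Lambda_a=0.
\end{equation}

\begin{definition}
A \textbf{model} with \textbf{shift} $\theta\in\Z_n$ is a vector $\Lambda=\sum_a\lambda_ax_ae_{a+\theta}$, with all $\lambda_a\in K^\times$, such that $\sigma\Lambda\in K^\times\Lambda$ and every index lies in at most $2m$ bad pairs. We identify proportional models.
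\end{definition}

\begin{lemma}\label{lem:models}
Distinct models have distinct shifts, and there are at most five models. For each model $\Lambda$ there is $\eta\ne0$ in $\Z_n$ such that the coefficient of $x_ax_{a+\eta}$ in $x\star\Lambda$ is non-zero for every $a$.
\end{lemma}

\begin{proof}
Take two models with shift $\theta$. By~\eqref{H} there is $b\ne0$ such that $e_b\star e_\theta\ne0$ and $\{0,b\}$ is bad for neither model. By~\eqref{eq:pair}, the ratio $\lambda_b/\lambda_0$ is the same for both. Applying $\sigma$, so is $\lambda_{a+b}/\lambda_a$ for every $a$. As $b$ generates $\Z_n$, the two models are proportional.

Each model restricts to a linear section over at least $\binom n2-nm$ pairs, and different shifts give different sections. Theorem~\ref{thm:count}, applied with parameter $1/n$, shows that the number of models is at most $2\exp(1)+o(1)<6$.

Finally, $x\star\Lambda\ne0$ because $\det A\ne0$. The coefficients of the squares $x_a^2$ vanish by~\eqref{eq:pair}. So some $x_ax_{a+\eta}$ with $\eta\ne0$ has a non-zero coefficient, and $\sigma$ carries this to all $a$.
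\end{proof}

For a monomial vector $\Lambda$, let $\gamma(\Lambda)$ be the probability that its restriction to a $\rho_0$-random set is a linear section over that set.

\begin{lemma}\label{lem:popular}
If $\gamma(\Lambda)\ge2\rho_0$, then there is a model $\Lambda^*$ with $\Lambda_a=\Lambda^*_a$ for all but at most $m$ indices $a$.
\end{lemma}

\begin{proof}
Let $J$ be a $\rho_0$-random set. Note that $\gamma(\Lambda)\ge1/n$.

\smallskip\noindent\underline{Step 1}. Let $X$ be the set of indices that lie in more than $m$ bad pairs. We claim that $|X|\le m$. Write $J$ as the union of two independent random sets, each with parameter at least $\rho/4$. Suppose $|X|>m$. Then, except with probability $2n^{-5}$, the first set contains some $a\in X$ and the second contains a bad partner of $a$. But $J$ contains no bad pair if $\Lambda$ restricts to a section over $J$. This contradicts $\gamma(\Lambda)\ge1/n$.

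\smallskip\noindent\underline{Step 2}. More than $4m$ coefficients $\Lambda_a$ are non-zero. Otherwise, by~\eqref{H}, for each non-zero $\Lambda_a$ there are more than $3m$ indices $b$ with $\Lambda_b=0$ and $e_b\star\Lambda_a\ne0$. If $\Lambda$ restricts to a section over $J$, then $J$ contains some such $a$ and none of the corresponding $b$. This gives $\gamma(\Lambda)\le n\cdot n^{-30}$, a contradiction.

\smallskip\noindent\underline{Step 3}. Call two monomial vectors \textit{close} if, after rescaling one of them, they agree in all but at most $2m$ coefficients. Suppose that no two of the $n$ conjugates $\sigma^s\Lambda$ are close.

Two given conjugates then have proportional non-zero restrictions to $J$ with probability at most $n\cdot n^{-20}$. Indeed, there are at most $n$ possible factors of proportionality, and for each of them $J$ must avoid more than $2m$ given indices. All conjugates have the same value of $\gamma$. So the expected number of distinct linear sections over $J$ is at least $2n\rho_0-n^{-17}$. By Theorem~\ref{thm:count} it is at most $n\rho_0$, which is a contradiction. Hence $\sigma^s\Lambda$ and $\sigma^{s'}\Lambda$ are close for some $s\ne s'$ in $\Z_n$.

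\smallskip\noindent\underline{Step 4}. Let $\Lambda'$ and $\Lambda''$ be non-zero multiples of $\sigma^s\Lambda$ and $\sigma^{s'}\Lambda$, now for arbitrary $s,s'$. Suppose that they agree in all but at most $4m$ coefficients. We claim that
\begin{equation}\label{eq:gap}
\Lambda'_a=\Lambda''_a\quad\mbox{for all }a\notin(X+s)\cup(X+s').
\end{equation}
For such an $a$, Equation~\eqref{eq:pair} gives $e_b\star(\Lambda'_a-\Lambda''_a)=0$ unless $\Lambda'_b\ne\Lambda''_b$ or $\{a,b\}$ is bad for one of the two vectors. There are at most $6m$ such $b$. The difference has weight at most two, so it is zero by~\eqref{H}.

It follows that closeness is an equivalence relation on the conjugates of $\Lambda$. It is invariant under $\sigma$, and $n$ is prime. By Step 3, all conjugates are close to each other.

\smallskip\noindent\underline{Step 5}. Let $\Lambda^{(s)}$ be a multiple of $\sigma^s\Lambda$ that agrees with $\Lambda$ in all but at most $2m$ coefficients. By Step 2 it is unique, and $\Lambda^{(0)}=\Lambda$. By~\eqref{eq:gap} we can define $\Lambda^*_a=\Lambda^{(s)}_a$, using any $s$ with $a\notin X+s$. Then $\Lambda^*$ agrees with $\Lambda$ outside $X$.

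Write $\sigma\Lambda=c\Lambda^{(1)}$. The vectors $\sigma\Lambda^{(s)}$ and $c\Lambda^{(s+1)}$ are proportional, and each agrees with $c\Lambda^{(1)}$ in all but at most $2m$ coefficients. By Step 2 they are equal. Therefore $\sigma\Lambda^*=c\Lambda^*$. Since $\Lambda^*\ne0$, it has the form $\sum_a\lambda_ax_ae_{a+\theta}$ with all $\lambda_a\ne0$. An index outside $X$ lies in at most $2m$ pairs that are bad for $\Lambda^*$. By invariance under $\sigma$, the same holds for every index.
\end{proof}

We call a non-empty set $I\subsetneq\Z_n$ \textbf{tame} if every section over $I$ is the restriction of a model.

\begin{proposition}\label{prop:tame}
A $\rho$-random set is tame with probability at least $1-4\varepsilon^2$.
\end{proposition}

\begin{proof}
Write the set as $I=I_0\cup I_1$, where $I_0$ and $I_1$ are independent and $\rho_0$-random. Except with probability $o(1)$, the set $I$ is proper and both $I_0$ and $I_1$ separate. By Theorem~\ref{thm:count}, a higher section over $I$ exists with probability at most $n\rho^2/(1-\rho)^2=\varepsilon^2+o(1)$. By Lemma~\ref{lem:sep}, it remains to consider linear sections.

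Suppose that $I_0$ separates, and let $u^0=\sum_cx_cu^0_c$ be a linear section over $I_0$. For each $a\in\Z_n$ there is at most one vector $\Lambda_a$ of weight at most one with
$$e_c\star\Lambda_a=-e_a\star u^0_c\quad\mbox{for all }c\in I_0.$$
We put $\Lambda_a=0$ if there is none. We call the resulting monomial vector $\Lambda$ a \textit{candidate}. The candidates depend only on $I_0$, and their expected number is at most $n\rho_0$ by Theorem~\ref{thm:count}.

Now let $u=\sum_ax_au_a$ be a linear section over $I$, where $I_0$ and $I_1$ separate. Its coefficients have weight at most one and satisfy $e_c\star u_a=-e_a\star u_c$. Hence its restrictions to $I_0$ and $I_1$ are non-zero. They are linear sections, since there are no constant sections over these sets. It follows that $u$ is the restriction of a candidate $\Lambda$, and that $\Lambda$ restricts to a linear section over $I_1$.

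The probability that this happens for some candidate with $\gamma(\Lambda)<2\rho_0$ is at most $2n\rho_0^2\le2\varepsilon^2$.

For any other candidate, Lemma~\ref{lem:popular} gives a model $\Lambda^*$ that agrees with $\Lambda$ outside a set $X$ of size at most $m$. Suppose that $\Lambda$ restricts to a section over $I$ and that $\Lambda_a\ne\Lambda^*_a$ for some $a\in I$. Then $e_c\star(\Lambda_a-\Lambda_a^*)=0$ for every $c\in I_1\setminus X$ such that $\{a,c\}$ is not bad for $\Lambda^*$. By~\eqref{H}, the set $I_1$ must avoid a set of at least $4m$ indices that depends only on $\Lambda$ and $a$. This has probability at most $n^{-40}$. Summing over $a$ and over the candidates gives $o(1)$.

The total probability of failure is at most $3\varepsilon^2+o(1)$.
\end{proof}

\subsection{Proof of the Structure Theorem}

We now have all the ingredients to contradict~\eqref{H}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
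Models exist by Proposition~\ref{prop:tame} and Lemma~\ref{lem:exist}. For each model $\Lambda$, fix $\eta$ as in Lemma~\ref{lem:models}. We call the $n$ pairs $\{a,a+\eta\}$ the \textit{defects} of $\Lambda$. The \textit{defect vector} of such a pair is the non-zero coefficient of $x_ax_{a+\eta}$ in $x\star\Lambda$.

\smallskip\noindent\underline{Step 1}. With probability at least $0.9$, a $\rho$-random set $I$ has the following properties.
\begin{enumerate}
\item[(a)] For all but at most $n/20$ indices $a$, we have $a\notin I$ and $I\cup\{a\}$ is tame.
\item[(b)] We have $3\le|I|<n-10$, and $|(I+\theta)\cup(I+\theta')|>|I|+10$ whenever $\theta,\theta'$ are the shifts of two distinct models.
\item[(c)] The set $I$ separates modulo every defect vector.
\end{enumerate}
For (a), the expected number of $a\notin I$ for which $I\cup\{a\}$ is not tame equals
$$\frac{1-\rho}{\rho}\sum_{I'\textnormal{ not tame}}|I'|\,\mu_\rho(I')\le\frac{2\varepsilon}{\rho}\Big(\sum_{I'}|I'|^2\mu_\rho(I')\Big)^{1/2}\le3\varepsilon n.$$
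Here we used the Cauchy--Schwarz inequality and Proposition~\ref{prop:tame}. Since the mean of $|I|$ is $\varepsilon\sqrt n$, Markov's inequality shows that (a) fails with probability at most $80\varepsilon$.

Property (b) fails with probability $o(1)$, because $|I|$ is concentrated around $\varepsilon\sqrt n$ and $|(I+\theta)\cap(I+\theta')|$ has mean $\varepsilon^2$. Property (c) fails with probability $o(1)$ by Lemma~\ref{lem:sep}, as there are at most $5n$ defect vectors.

\smallskip\noindent\underline{Step 2}. Fix a set $I$ satisfying (a)--(c). Call a defect \textit{admissible} if neither of its elements is an exception in (a). Each model has at least $0.9n$ admissible defects.

Let $\{a,b\}$ be an admissible defect of some model, and let $u$ be a section over $I\cup\{a,b\}$. The restrictions of $u$ to $I\cup\{a\}$ and to $I\cup\{b\}$ are non-zero. By tameness, each is a polynomial multiple of the restriction of a model. The support of $u$ contains $I+\theta$ for the shifts $\theta$ of both these models, and it has size at most $|I|+2$ by Lemma~\ref{lem:lead}. By (b), the two models coincide. We call this model the \textit{type} of $u$.

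We claim that there is a model $\Lambda$ such that every admissible defect $\{a,b\}$ of $\Lambda$ carries a section over $I\cup\{a,b\}$ of type $\Lambda$. Otherwise, choose an offending defect for each model, and let $F$ be the union of these pairs. Then $|F|\le10$. Take a section over $I\cup F$; its support has size at most $|I|+10$. By Lemma~\ref{lem:exist}, for each chosen pair $\{a,b\}$ there is a section over $I\cup\{a,b\}$ whose support lies inside this support. By (b), all these sections have the same type $\Lambda$. This contradicts the choice of the defect for $\Lambda$.

\smallskip\noindent\underline{Step 3}. Let $\Lambda$ be as in the claim, with shift $\theta$. Let $\{a,b\}$ be an admissible defect of $\Lambda$, with defect vector $t$, and let $u$ be a section over $I'=I\cup\{a,b\}$ of type $\Lambda$. We show that $d_u\ge3$. All vectors in this step are restricted to $I'$.

The vector $x\star\Lambda$ vanishes for $x_a=0$ and for $x_b=0$, so $x\star\Lambda=x_ax_bt$. The restrictions of $u$ to $x_a=0$ and to $x_b=0$ are non-zero polynomial multiples of $\Lambda$, and the two multipliers agree on $x_a=x_b=0$. Hence there are a non-zero form $\ell$ of degree $d_u-1$ and a polynomial vector $v$ with
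$$u=\ell\Lambda+x_ax_bv.$$
From $x\star u=0$ we get $x\star v=-\ell t\ne0$. Thus $v\ne0$ and $d_u\ge2$.

Suppose that $d_u=2$. Then $v\in K^n$ and $e_i\star v\in Kt$ for all $i\in I$. Write $\ell=\sum_i\ell_ix_i$. The restriction of $u$ to $\{a,b\}$ is
$$\ell_ax_a^2\Lambda_a+\ell_bx_b^2\Lambda_b+x_ax_bv',\qquad\mbox{where }v'=v+\ell_a\Lambda_b+\ell_b\Lambda_a.$$
It is zero or compatible, so Lemma~\ref{lem:lead} applies.
\begin{itemize}
\item If $\ell_a\ell_b\ne0$, then its support is $\{a+\theta,b+\theta\}$, and this set contains the support of $v$.
\item If $\ell_b=0$, take an order with $x_b>x_a$. Every non-zero entry of $v'$ gives an entry with leading monomial $x_ax_b$, so $v'$ has weight at most one, and $v=v'-\ell_a\Lambda_b$. The case $\ell_a=0$ is symmetric.
\end{itemize}
In all cases $v$ has weight $1$ or $2$, which contradicts (c). Therefore $d_u\ge3$. The weight of $u$ is at least $|I|\ge3$, so $u$ is higher.

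\smallskip\noindent\underline{Step 4}. The sections found in Step 3 for different choices of $(I,\{a,b\})$ are different. Indeed, the support of $u$ contains $I'+\theta$, and it equals $I'+\theta$ by Lemma~\ref{lem:lead}. As $n$ is prime, $u$ determines $\theta$ and hence $\Lambda$. The pair $\{a,b\}$ is then recovered from the identity $x\star\Lambda=x_ax_bt$ on $I'$.

We have $\mu_\rho(I')(1-\rho)^2/\rho^2=\mu_\rho(I)$ and $d_u-1\ge2$. Theorem~\ref{thm:count} now gives
$$n\ge\sum_{I\textnormal{ with (a)--(c)}}2\cdot0.9n\cdot\mu_\rho(I)\ge1.62\,n.$$
This contradiction shows that~\eqref{H} is false. Since $7m=O(\sqrt n\log n)$, the theorem follows.
\end{proof}

\section{The Density of MRD Codes}\label{sec:4}

In this section we count split arrays with the help of Theorem~\ref{thm:structure}. We then compare the outcome with the other known results.

\subsection{The Upper Bound}

\begin{theorem}\label{thm:main}
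There is an absolute constant $C$ such that, for every prime $n$ and every prime power $q>2n^4$,
$$N_q(n)\le q^{Cn^2\log^2n}\qquad\mbox{and}\qquad\delta^\rk_q(n\times n,n,n)\le q^{-n^3+Cn^2\log^2n}.$$
\end{theorem}

\begin{proof}
Put $\beta=C_0\sqrt n\log n$. A split array is determined by the bilinear form $M(y,z)=\sum_{j,k}c_{0jk}y_jz_k$ on $K^n\times K^n$. We bound the number of possible forms $M$.

Take $v$ and $t$ as in Theorem~\ref{thm:structure}. Applying powers of $\sigma$, we find a set $E\subseteq\Z_n$ with $|E|\le\beta$ and scalars $\alpha_s\in K$ such that
$$e_0\star\sigma^sv=\alpha_s\,\sigma^st\quad\mbox{for all }s\notin E.$$
The $n$ vectors $\sigma^sv$ span a space of dimension at least $n-1$. This is clear if $v$ has weight one. If $v$ has weight two, then their supports are the edges of a cycle of length $n$, so any $n-1$ of them are independent.

Consequently, the vectors $\sigma^sv$ with $s\notin E$ span a subspace $V$ of codimension at most $\beta+1$. The data $(v,t,E,(\alpha_s))$ determine $V$ and the restriction of $M$ to $V\times K^n$. There are at most $2^nq^{3n^2}\le q^{4n^2}$ choices for these data.

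We apply the same argument to the array with its last two indices exchanged. With at most $q^{4n^2}$ further choices, we fix a subspace $W$ of codimension at most $\beta+1$ and the restriction of $M$ to $K^n\times W$. Two forms with the same data differ by a bilinear form on $K^n/V\times K^n/W$, and there are at most $q^{n(\beta+1)^2}$ of those.

By Lemma~\ref{lem:split} we conclude that
$$N_q(n)\le q^{10n^2+n(\beta+1)^2}.$$
Both claims follow, since $n\beta^2=C_0^2n^2\log^2n$ and $\qbin{n^2}{n}{q}\ge q^{n^3-n^2}$.
\end{proof}

Together with Theorem~\ref{thm:lower}, this answers Problem~\ref{pb} for prime $n$ up to a logarithmic factor.

\begin{corollary}\label{cor}
Let $n$ be prime and $q>2n^4$. Then
$$2n^2-O(n)\le\log_qN_q(n)\le Cn^2\log^2n.$$
In particular, $N_q(n)=q^{n^{2+o(1)}}$ as $n\to+\infty$, uniformly in $q$. Moreover, there are at most $q^{Cn^2\log^2n}$ isotopy classes of semifields of dimension $n$ over $\F_q$.
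\end{corollary}

\begin{proof}
For the lower bound, use the first term in Theorem~\ref{thm:lower} and $|\GL|\ge q^{n^2}/4$. The last claim holds because a semifield is determined up to isotopy by its space of left multiplications, which is a full-rank MRD code.
\end{proof}

The dual of an MRD code is MRD~\cite{Del}. The same estimates therefore hold for $n\times n$ MRD codes of minimum distance $2$.

\subsection{Comparisons and State of the Art}

We close by listing what is now known about Problem~\ref{pb}.

\begin{enumerate}
\item For fixed $n$ and $q\to+\infty$, the bound of~\cite{GR} reads $N_q(n)\in O(q^{n^3-n^2-n+2})$. For the number of isotopy classes, the recent paper~\cite{KSZ} records the elementary bound $q^{n^3}$, stated there for prime $q$. For prime $n$, Theorem~\ref{thm:main} replaces both cubic exponents by $O(n^2\log^2n)$.

\item For $n=3$, equality holds in Theorem~\ref{thm:lower}; see~\cite{GL,GRSZ,Men77}. For prime $n\ge5$ and $q\equiv1\pmod3$, the semifields of~\cite{NZ} give codes that do not come from fields or generalized twisted fields. Corollary~\ref{cor} shows that, for $q>2n^4$, all such additional semifields together can raise the exponent by a factor of at most $O(\log^2n)$.

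\item For composite $n$, the determinant need not split into linear factors, and our method does not apply as it stands. Large families exist in that case. For instance, if $q$ is odd and $n$ is a large power of two, there are more than $q^{n(\log_2n-5)}$ isotopy classes~\cite{KSZ}.

\item We have not determined whether $\log_qN_q(n)=(2+o(1))n^2$ for prime $n$ and large $q$. Our argument works at $\rho\approx n^{-1/2}$ because Theorem~\ref{thm:count} no longer makes higher sections rare beyond that point. Going further along these lines would require an analogue of Section~\ref{sec:3} for sections of degree at least two.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993).

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

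\bibitem{CM} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. \textbf{12} (2006).

\bibitem{Del} P. Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A \textbf{25} (1978).

\bibitem{GL} H. Gluesing-Luerssen, \emph{On the sparseness of certain linear MRD codes}, Linear Algebra Appl. \textbf{596} (2020).

\bibitem{GR} A. Gruica and A. Ravagnani, \emph{Common complements of linear subspaces and the sparseness of MRD codes}, SIAM J. Appl. Algebra Geom. \textbf{6} (2022).

\bibitem{GRSZ} A. Gruica, A. Ravagnani, J. Sheekey, and F. Zullo, \emph{Rank-metric codes, semifields, and the average critical problem}, arXiv:2201.07193.

\bibitem{HY} N. Hara and K. Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003).

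\bibitem{Knu} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{KSZ} L. K\"olsch, P. Santonastaso, and Y. Zhou, \emph{Superpolynomially many nonisotopic semifields of odd characteristic}, arXiv:2612.31060.

\bibitem{MR} V. B. Mehta and A. Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem{Men77} G. Menichetti, \emph{On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field}, J. Algebra \textbf{47} (1977).

\bibitem{Men96} G. Menichetti, \emph{$n$-dimensional algebras over a field with a cyclic extension of degree $n$}, Geom. Dedicata \textbf{63} (1996).

\bibitem{NZ} G. P. Nagy and Y. Zhou, \emph{Semifields in prime dimensions and counterexamples to Kaplansky's conjecture}, arXiv:2609.32651.

\bibitem{ST} K. Schwede and K. Tucker, \emph{On the number of compatibly Frobenius split subvarieties, prime $F$-ideals, and log canonical centers}, arXiv:0903.4112.

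\end{thebibliography}

\end{document}
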